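\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\seq}{\subseteq}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\RCF}{\mathrm{RCF}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sco}{sco}

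\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\indb}{\ind^{\!\!\textnormal{b}}}
\newcommand{\indd}{\ind^{\!\!\textnormal{d}}}

\title[Hyperimaginaries in real closed and valued fields]{Classification of hyperimaginaries in real closed and valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adler showed that a theory with the strict order property never eliminates hyperimaginaries. The obstruction is a dense chain of uniformly definable sets, taken up to interleaving. We prove that this is the only obstruction in real closed fields, $p$-adic fields, and algebraically closed valued fields: every hyperimaginary is interdefinable with a set of codes of such chains. In the real case one can use chains of ellipsoids, and we show that no bound on their dimension is possible. In the valued cases, chains of modules over the valuation ring suffice up to bounded closure. We also prove that dividing independence has full existence over hyperimaginaries in these theories and in all o-minimal theories.
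\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complete theory in a countable language, with monster model $\M$. A \textbf{hyperimaginary} is a class of a type-definable equivalence relation, and $T$ \textbf{eliminates hyperimaginaries} if each one is interdefinable with a set of imaginaries. Hyperimaginaries were introduced by Hart, Kim, and Pillay \cite{HKP} to serve as canonical bases in simple theories. They are also the imaginaries of $T$ in the sense of continuous logic. Conant and Hanson \cite{CH} use this point of view to study the relation
\[
\textstyle A\indb_C B\quad\Leftrightarrow\quad \bdd(AC)\cap\bdd(BC)=\bdd(C).
\]
They show that it always satisfies full existence, as asked by Adler \cite{Adthesis}, and that it follows from dividing independence $\indd$. To know what $\indb$ says in a particular theory, however, one has to know what the hyperimaginaries of that theory are.

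Elimination holds in stable theories \cite{PP} and in supersimple theories \cite{BPW}. Chernikov \cite{Ch} has recently shown that it can fail in a simple theory. Among NIP theories, elimination is equivalent to stability, by Adler's theorem \cite{Adslides} that it fails whenever $T$ has the strict order property. The hyperimaginaries responsible for this failure are the following. A \textbf{chain} is an increasing sequence $(D_q)_{q\in\Q\cap(0,1)}$ of sets $D_q=\varphi(\M,b_q)$, all defined by the \emph{same} formula $\varphi$. Two chains \textbf{interleave} if
\[
D_q\seq D'_r\quad\text{and}\quad D'_q\seq D_r\qquad\text{for all }q<r.
\]
For fixed $\varphi$ this is a type-definable equivalence relation on the sequences $(b_q)$, and we call the class of $(b_q)$ the \textbf{code} of the chain. Imaginaries are the codes of constant chains. In a real closed field, the class of $a$ modulo infinitesimals is the code of the chain of intervals $[a-q,a+q]$.

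If $\varphi$ were allowed to vary with $q$, then codes of chains would be the same as canonical parameters of arbitrary $[0,1]$-valued definable predicates, and so would account for all hyperimaginaries in every theory. With $\varphi$ fixed, a chain takes only finitely many values unless $T$ has the strict order property. So the following question asks for a converse to Adler's theorem, and in the stable case it is exactly the theorem of \cite{PP}.

\begin{question}\label{ques}
Suppose $T$ is NIP. Is every hyperimaginary interdefinable with a set of codes of chains?
\end{question}

We answer this question for the three classical families of unstable NIP fields. The general case remains open. Write $K$ for the underlying field of $\M$ and, in the valued cases, $\cO$ for the valuation ring. An \textbf{ellipsoid} is a set $\{x\in K^n:Q(x)\leq 1\}$, where $Q$ is a positive definite quadratic form.

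\begin{theorem}\label{thm:main}
Let $T$ be $\RCF$, a completion of $\ACVF$, or the theory of a finite extension of $\Q_p$. Then every hyperimaginary $e$ is interdefinable with a set of codes of chains. Moreover:
\begin{enumerate}[$(a)$]
\item In $\RCF$, these can be taken to be chains of ellipsoids.
\item In the valued cases, there is a set $C_0$ of codes of chains of $\cO$-submodules of the spaces $K^n$, each with finite orbit over $e$, such that $e\in\bdd(C_0)$. In $\ACVF$ one has $e\in\dcl(C_0)$.
\end{enumerate}
\end{theorem}

To our knowledge, no classification of hyperimaginaries was previously available for any of these theories. Their \emph{imaginaries} are well understood. In $\RCF$ they are coded by field elements. In the valued cases they are coded by modules, by the theorems of Haskell, Hrushovski, and Macpherson \cite{HHM} and of Hrushovski, Martin, and Rideau \cite{HMR}. In view of this, one might expect the hyperimaginaries of $\RCF$ to be coded by cuts in the field. Theorem \ref{thm:sharp} shows that they are not, and that subsets of $K^N$ do not suffice for any fixed $N$.

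The plan of the proof is to find an invariant type in a given equivalence class and then to code this type by modules. For imaginaries and definable types, this plan is due to Hrushovski \cite{Hr} (see also Johnson \cite{Jo}), and versions with invariant types appear in \cite{HR,RV}. Here it has to be carried out over a hyperimaginary base, and the modules that arise need not even be type-definable. Section \ref{sec:chains} contains general lemmas on chains. We construct the invariant types in Section \ref{sec:types}, and code the modules by chains in Section \ref{sec:modules}. The main results are then proved in Section \ref{sec:apps}.

\section{Codes of chains}\label{sec:chains}

\subsection{Review of hyperimaginaries}

Every hyperimaginary is interdefinable with a set of classes of countable tuples. We therefore reserve the word for such classes, as in the set $\M^{\omega\mathrm{heq}}$ of \cite[Section 4.3]{CH}. The letters $A,B,C$ denote small sets of hyperimaginaries, and we assume that the power set of a small set is small. Let $\dcl(A)$, $\fin(A)$, and $\bdd(A)$ be the sets of hyperimaginaries whose $\Aut(\M/A)$-orbit is trivial, finite, and small, respectively. Let $\acl^{\eq}(A)$ be the set of imaginaries in $\fin(A)$. A set is \textbf{type-definable over $A$} if it is type-definable and $A$-invariant. A \textbf{predicate} is a uniform limit of definable functions $\M^n\to[0,1]$ with finite range.

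We use the following standard facts. See \cite{Cas,LP} and \cite[Sections 4.1 and 4.3]{CH}, and see \cite{KL} for Galois groups over a hyperimaginary base.

\begin{fact}\label{fact:basic}$~$
\begin{enumerate}[$(a)$]
\item The orbit of a real tuple over $A$ is type-definable, and is the intersection of its orbits over the finite subsets of $A$. Two small sequences of hyperimaginaries are conjugate over $A$ if their corresponding finite subsequences are.
\item The space $S_n(A)$ of orbits in $\M^n$ is compact Hausdorff. Hence a set type-definable over $A$ is an intersection of zero sets of $A$-invariant predicates.
\item The set $\bdd(A)$ is small, and $\Aut(\M/\bdd(A))$ fixes each class of any bounded equivalence relation that is type-definable over $A$.
\item A small orbit of imaginaries over $A$ is finite. A small orbit of predicates over $A$ is totally bounded in the supremum norm.
\item The quotient $\Aut(\M/A)/\Aut(\M/\bdd(A))$ is a compact Hausdorff group. Its identity component is the image of $\Aut(\M/\fin(A))$.
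\end{enumerate}
\end{fact}

\subsection{Operations on chains}

In this subsection $T$ is arbitrary. We allow a chain to be indexed by the rationals in any bounded open interval. The first lemma is our source of chains.

\begin{lemma}\label{lem:interp}
Let $\mathcal F$ be a $\emptyset$-definable family of sets, and let $(Y_t)$ be an increasing family of $A$-invariant sets, indexed by an open real interval. Suppose that for all $r<s$ some member of $\mathcal F$ lies between $Y_r$ and $Y_s$. Then there is a chain $(D_q)$ in $\mathcal F$ such that $Y_r\seq D_q\seq Y_s$ whenever $r<q<s$. Its code is in $\dcl(A)$.
\end{lemma}
\begin{proof}
For rational $r<s$, choose $D_{r,s}\in\mathcal F$ between $Y_r$ and $Y_s$. By saturation there is some $D_q\in\mathcal F$ that contains every $D_{r,s}$ with $s<q$ and is contained in every $D_{r,s}$ with $q<r$. If $\sigma\in\Aut(\M/A)$ and $q<t<r$, then $\sigma D_q\seq Y_t\seq D_r$ and $D_q\seq Y_t\seq\sigma D_r$.
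\end{proof}

The next two lemmas show that finite ambiguities can be absorbed into chains. Both use the following construction. Let $C=\{c_i:i\in I\}$ be a set of codes of chains $D^i_q=\varphi_i(\M,b_{i,q})$. We call $b=(b_{i,q})$ a \textbf{representative} of $C$. Given a finite set $J$ of pairs $(i,q)$ and a sufficiently small rational $t>0$, put
\[
B^J_t=\bigl\{(y_{i,q})_{(i,q)\in J}: D^i_{q-t}\seq\varphi_i(\M,y_{i,q})\seq D^i_{q+t}\text{ for all }(i,q)\in J\bigr\}.
\]
Then $(B^J_t)_t$ is a chain, and its code is definable over the finite set $C_J$ of codes involved in $J$. The set $\bigcap_t B^J_t$ consists of the restrictions $b'_J$ of the representatives $b'$ of $C$. Conversely, if $b'_J\in B^J_t$ for all $J$ and $t$, then $b'$ represents $C$.

\begin{lemma}\label{lem:finset}
Let $c$ be a finite tuple of codes of chains with finite orbit over $A$. Then there is a set $C'\seq\dcl(A)$ of codes of chains such that $\sigma c\equiv_A c$ for all $\sigma\in\Aut(\M/C')$.
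\end{lemma}
\begin{proof}
Let $c^1,\dots,c^m$ be the conjugates of $c$ over $A$, and choose a representative of each. For each $J$, the sets $U^J_t=\bigcup_{k\leq m}B^J_t(c^k)$ form a chain with code in $\dcl(A)$. Let $C'$ be the set of these codes. If $\sigma$ fixes $C'$ and $b$ represents $c$, then $\sigma b_J\in U^J_t$ for all $J$ and $t$. The condition $\sigma b_J\in B^J_t(c^k)$ becomes stronger as $J$ grows and $t$ decreases. So one value of $k$ works for all $J$ and $t$, and then $\sigma c=c^k$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $C\seq\fin(A)$ be a set of codes of chains, and let $d\in\fin(C)$. Then there is a code of a chain $z\in\fin(A)$ such that $d\in\dcl(Cz)$.
\end{lemma}
\begin{proof}
Let $a$ be a tuple in the class $d$, and let $P$ be its orbit over $C$. The conjugates of $d$ partition $P$ into finitely many type-definable pieces. Let $Q$ be the set of conjugates over $\emptyset$ of the pairs $(a_1,b)$, where $a_1\in P$ and $b$ represents $C$. Similarly, let $R^+$ and $R^-$ be the sets of conjugates of the triples $(a_1,a_2,b)$ in which $a_1$ and $a_2$ lie in the same piece and in different pieces, respectively. These three sets are type-definable over $\emptyset$, and $R^+\cap R^-=\emptyset$.

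Choose a formula $\psi(x,x',y)$ that holds on $R^+$ and fails on $R^-$. It defines an equivalence relation on each fiber of $Q$. By compactness, there is a formula $\theta(x,y)$ that holds on $Q$ and is such that $\psi(x,x',y)$ defines an equivalence relation on $\theta(\M,y)$ for every $y$. Discard the variables that occur in neither formula, and let $J$ index the remaining variables in $y$.

For $y\in\bigcap_tB^J_t$, the formula $\theta(x,y)$ holds on $P$, and $\psi(x,x',y)$ induces the given partition of $P$. By compactness the same is true for all $y\in B^J_{2\delta}$, for some rational $\delta>0$. Consider the chain
\[
Z_t=\{(x,y): y\in B^J_t\text{ and }\theta(x,y)\wedge\psi(x,a,y)\}\qquad(0<t<2\delta).
\]
These sets do not change when $a$ is moved within its piece, so the code of the chain lies in $\dcl(Cd)\seq\bdd(A)$. Let $z$ be the code of the shorter chain $(Z_t)_{0<t<\delta}$. If $\sigma$ fixes $C$ and $z$, and $b$ represents $C$, then $(\sigma a,\sigma b_J)\in Z_t$ for all $t$. Thus $\psi(\sigma a,a,\sigma b_J)$ holds, and so $\sigma d=d$.

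It remains to see that $z\in\fin(A)$. Define a predicate $g(x,y)=\inf\{t:(x,y)\in Z_t\}$, with value $2\delta$ if there is no such $t$. Its orbit over $A$ is totally bounded by Fact \ref{fact:basic}$(d)$. Suppose that $\sigma\in\Aut(\M/AC_J)$ and $\|\sigma g-g\|<\delta/2$. For $y\in B^J_\delta$ we have $g(a,y)\leq\delta$, and hence $(a,y)\in\sigma Z_{3\delta/2}$. This implies that $a$ and $\sigma a$ both satisfy $\theta(x,y)$ and lie in the same class of $\psi(x,x',y)$. So $(Z_t)_{t<\delta}$ and $(\sigma Z_t)_{t<\delta}$ interleave, that is, $\sigma z=z$. By total boundedness, $z$ has finite orbit over $AC_J$, and therefore over $A$.
\end{proof}

\section{Invariant types over hyperimaginaries}\label{sec:types}

By the \textbf{valued cases} we mean the completions of $\ACVF$ and the theories of finite extensions of $\Q_p$. In these cases $v$ denotes the valuation, and a \textbf{ball} is an open ball, a closed ball, a point, or $K$. Recall that a definable subset of $K$ is a Boolean combination of balls in $\ACVF$ (see \cite{HHM}). In the $p$-adic case it is a Boolean combination of balls and sets $c+\lambda P_n$, where $P_n$ is the group of nonzero $n$th powers \cite{De}. Each $P_n$ has finite index in $K^\times$, and contains $1+\eta$ whenever $v(\eta)$ exceeds every integer.

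We begin with one variable.

\begin{lemma}\label{lem:unary}
Let $X\seq\M$ be nonempty and type-definable over $A$.
\begin{enumerate}[$(a)$]
\item If $T$ is o-minimal, then some global $A$-invariant type concentrates on $X$.
\item In the valued cases, some global type invariant over $A\cup\acl^{\eq}(A)$ concentrates on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ The global partial type $X(x)\cup\{x\leq b:b\in X\}$ is consistent and $A$-invariant. Fix $c\in\M$. The type implies $x<c$ if some element of $X$ is below $c$. It implies $x=c$ if $c=\min X$, and it implies $x>c$ otherwise. So it is complete.

$(b)$ For a global type $p$, let $\cB(p)$ be the set of balls in $p$. By compactness and Zorn's Lemma, we can choose $p$ on $X$ with $\cB(p)$ minimal under inclusion. Fix a small model $M$ over which $X$ is defined, and let $\cB_M$ be the set of $M$-definable balls in $p$. We claim that every ball in $\cB(p)$ contains a member of $\cB_M$.

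By minimality, it is enough to extend $p|M$ to a global type that avoids all balls containing no member of $\cB_M$. If this is impossible, then some set $S$ in $p|M$ is covered by finitely many such balls $b_1,\dots,b_k$. Each $b_i$ is either disjoint from a member of $\cB_M$ or properly contained in all members. After shrinking $S$, we may assume that the second alternative always holds. Let $b$ be the smallest ball containing $S$, which exists because the value group is o-minimal or a $\mathbb Z$-group. Then $b$ is the least member of $\cB_M$, and the $b_i$ are proper subballs of $b$ that do not lie in a common proper subball. So $b$ is a closed ball of finite radius, and $S$ meets only finitely many of its maximal proper subballs. These are $M$-definable, and one of them is in $p$. This contradicts the fact that $b$ is least, and proves the claim.

It follows that the $A$-invariant collection of all minimal sets $\cB(p)$ is small. Let $\sigma$ fix $A\cup\acl^{\eq}(A)$, and write $\cB=\cB(p)$. Suppose $\sigma\cB\neq\cB$. By minimality neither set contains the other, so there are disjoint balls $b\in\cB$ and $b'\in\sigma\cB$. Let $b^*$ be the largest ball containing $b$ and disjoint from $b'$. It is the largest member of $\cB\setminus\sigma\cB$, so it has small orbit over $A$. Hence $\sigma b^*=b^*$ by Fact \ref{fact:basic}$(d)$. But then $b^*\in\sigma\cB$, which is absurd. So $\sigma\cB=\cB$.

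If $T$ extends $\ACVF$, or if $p$ is realized, then $\cB$ determines $p$ and we are done. Otherwise, let $\alpha$ realize $p$ in an elementary extension. By the claim and saturation, there is some $c\in\bigcap\cB$. We have $v(\alpha-c)\notin v(K^\times)$, since otherwise the finiteness of the residue field would put $\alpha$ in a ball missing $c$. Now let $c'\in K\setminus\{c\}$. The values $v(c-c')$ and $v(\alpha-c)$ differ by more than any integer, and the first is the larger one exactly when $c'\in\bigcap\cB$. So, modulo each $P_n$, the element $\alpha-c'$ is congruent to $\alpha-c$ if $c'\in\bigcap\cB$, and to $c-c'$ if not. Thus $p$ is determined by $\cB$ and the cosets $(\alpha-c)P_n$, and these cosets do not depend on $c$. Since $K^\times/P_n\seq\acl^{\eq}(\emptyset)$, we get $\sigma p=p$.
\end{proof}

Next we pass to tuples. The second step in the proof is the usual argument that Lascar equivalence is type-definable over an extension base (compare \cite{HP}).

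\begin{proposition}\label{prop:inv}
Let $a$ be a small real tuple.
\begin{enumerate}[$(a)$]
\item If $T$ is o-minimal, then $\tp(a/A)$ has a global $A$-invariant extension, and $\bdd(A)=\dcl(A)$.
\item In the valued cases, $\tp(a/A)$ has a global $\fin(A)$-invariant extension, and $\bdd(A)=\dcl(\fin(A))$.
\end{enumerate}
\end{proposition}
\begin{proof}
We start with $(b)$. In a larger monster model $\M'$ we build a small well-ordered sequence $\alpha$ of imaginaries, with a designated subsequence realizing $\tp(a/A)$, such that the types $p_\xi=\tp(\alpha_{<\xi}/\M)$ satisfy the following condition.
\begin{equation}\label{eq:finite}
\text{$p_{\xi+1}$ has finite orbit under the stabilizer of $p_\xi$ in $\Aut(\M/A)$.}
\end{equation}
Note that an element of this stabilizer extends to an automorphism of $\M'$ fixing $\alpha_{<\xi}$. Suppose we have built an initial segment $\beta$, whose designated subsequence $\beta_0$ realizes $\tp(a_{<i}/A)$. First append the elements of $\acl^{\eq}(A\beta)$ one at a time, obtaining $\beta'$. These steps satisfy \eqref{eq:finite}. By Lemma \ref{lem:unary} in $\M'$, there is an $A\beta'$-invariant type over $\M'$ on the set $\{y:\beta_0y\equiv_Aa_{\leq i}\}$. Append a realization of its restriction to $\M\beta'$. At this step the orbit in \eqref{eq:finite} is trivial. This completes the construction. By \eqref{eq:finite}, the type $\tp(\alpha/\M)$ has small orbit over $A$.

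Call a global type \emph{bounded} if it has small orbit over $A$. We show that bounded types are $\bdd(A)$-invariant. For finite tuples $c,c'$, write $c\approx c'$ if every bounded type contains $\varphi(x,c)\leftrightarrow\varphi(x,c')$ for every formula $\varphi$. Let $M$ enumerate a small model containing representatives of $A$. We claim that
\[
c\approx c'\quad\Leftrightarrow\quad c\equiv_{M'}c'\text{ for some }M'\equiv_AM.
\]
For the forward direction, use the previous paragraph to extend $\tp(M/A)$ to a bounded type, and let $M'$ realize its restriction to $Mcc'$. Conversely, if $c\equiv_{M'}c'$, then there is an infinite sequence $I$ such that $cI$ and $c'I$ are both $M'$-indiscernible. Suppose that a bounded type with $\kappa$ conjugates separates two terms of such a sequence by a formula $\varphi$. Stretch the sequence to have more than $2^\kappa$ terms. Then any two terms are separated by $\varphi$ in some conjugate of the type, which is impossible. This proves the claim. So $\approx$ is bounded and type-definable over $A$, and Fact \ref{fact:basic}$(c)$ applies.

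Therefore $\Aut(\M/\fin(A))$ acts on the bounded types through a connected compact group, by Fact \ref{fact:basic}$(e)$. Such a group is divisible (see \cite[Chapter 9]{HoMo}), and so has no proper subgroup of finite index. By \eqref{eq:finite} and induction, it fixes every $p_\xi$. This gives a $\fin(A)$-invariant extension $p$ of $\tp(a/A)$.

Finally, suppose the class $d$ of $a$ lies in $\bdd(A)$. Since $d$ acquires no new conjugates in $\M'$, the type $p$ concentrates on a conjugate of $d$. That conjugate is fixed by the normal subgroup $\Aut(\M/\fin(A))$ of $\Aut(\M/A)$, and hence so is $d$.

For $(a)$, run the same construction without adding algebraic imaginaries. All orbits in \eqref{eq:finite} are then trivial, so $p$ is $A$-invariant. The last paragraph then gives $\bdd(A)=\dcl(A)$.
\end{proof}

\section{Invariant modules}\label{sec:modules}

In this section $T$ is one of the theories in Theorem \ref{thm:main}. In $\RCF$, we let $\cO$ be the ring of elements bounded by an integer, and $v$ the corresponding valuation. This ring is invariant but not definable, and its residue field is $\R$. In all cases $\m$ is the maximal ideal of $\cO$.

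\subsection{From types to modules}

We first show that an invariant type admits separated bases. The passage from spherical completeness to separated bases goes back to Baur \cite{Ba}, and a version for invariant types in valued fields appears in \cite{HM}. We give the proof because we also need the real case.

\begin{lemma}\label{lem:sph}
Let $\cB$ be a nested family of cosets of $\cO$-submodules of $K$, and suppose that $\cB$ is invariant over a small set $M\seq K$. Then $\bigcap\cB\neq\emptyset$.
\end{lemma}
\begin{proof}
Suppose not, so that $\cB$ has no least member. Let $\cO_1$ be $\cO$ in the valued cases and $[-1,1]$ in $\RCF$. If $c+I'\subsetneq c+I$ and $r\in I\setminus I'$, then
\[
c+I'\seq c+r\cO_1\seq c+r\cO\seq c+I.
\]
So each member of $\cB$ contains a definable set that contains another member. By saturation, every small subfamily of $\cB$ has nonempty intersection, and hence is not coinitial. The same inclusions allow us to replace $\cB$ by the family of all sets $c+r\cO$ that contain a member of $\cB$.

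For a type $q$ over $M$, let $\cB_q$ consist of the members $c+r\cO$ with $(c,r)\models q$. Some $\cB_q$ is coinitial, since otherwise choosing a lower bound for each $\cB_q$ would produce a small coinitial subfamily. By compactness, there are a formula $\theta\in q$ and an integer $n\geq1$, with $n=1$ in the valued cases, such that the sets $c+nr\cO_1$ with $\theta(c,r)$ pairwise intersect. A definable family of pairwise intersecting closed balls, or of pairwise intersecting closed bounded intervals, has a common point. Indeed, this holds in $\R$, in a finite extension of $\Q_p$, and in a spherically complete model of $\ACVF$. So $\bigcap\cB_q\neq\emptyset$, a contradiction.
\end{proof}

Let $p(x)$ be a global type in countably many field variables, invariant over some small set. Let $\alpha$ realize $p$ in a larger monster model. Below, $V$ ranges over the countably many spaces of polynomials over $K$ of bounded degree in finitely many of the variables $x$. We use the monomials to identify $V$ with $K^n$ and $\End(V)$ with $K^{n^2}$. Write $v(f)$ for $v(f(\alpha))$, allowing the value $\infty$.

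\begin{lemma}\label{lem:sep}
Each $V$ has a basis $f_1,\dots,f_n$ that is \textbf{separated}, meaning that $v(\sum_ic_if_i)=\min_iv(c_if_i)$ for all $c_1,\dots,c_n\in K$.
\end{lemma}
\begin{proof}
Suppose a subspace $W$ has a separated basis, and let $f\in V\setminus W$. For $w\in W$ put
\[
S_w=\{w'\in W:v(f-w')\geq v(f-w)\}=\{w'\in W:v(w'-w)\geq v(f-w)\}.
\]
These sets form a nested family, which is invariant over a small set. In the coordinates given by the separated basis, each $S_w$ is a product of cosets of $\cO$-submodules of $K$. Applying Lemma \ref{lem:sph} in each coordinate, we find $w^*\in\bigcap_wS_w$. The element $g=f-w^*$ satisfies $v(g+w)\leq v(g)$ for all $w\in W$. Hence $v(g+w)=\min\{v(g),v(w)\}$, and we can add $g$ to the basis.
\end{proof}

Now define an $\cO$-submodule of $\End(V)$ by
\[
H_V(p)=\{u\in\End(V):v(uf)\geq v(f)\text{ for all }f\in V\}.
\]
Note that $\sigma H_V(p)=H_V(\sigma p)$ for all $\sigma\in\Aut(\M)$.

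\begin{proposition}\label{prop:H}
Let $G$ be the group of automorphisms of $\M$ that preserve every $H_V(p)$. Then the orbit of $p$ under $G$ has size at most $2^{\aleph_0}$. In $\ACVF$ it is trivial.
\end{proposition}
\begin{proof}
We claim that if $f,g\in V$ and $g\neq0$, then $v(f)\geq v(g)$ if and only if $f=ug$ for some $u\in H_V(p)$. One direction is immediate. For the other, write $g=\sum_jc_jf_j$ in a separated basis, and choose $i$ with $c_i\neq0$ and $v(g)=v(c_if_i)$. Define $u(\sum_jd_jf_j)=(d_i/c_i)f$. Then $ug=f$, and
\[
\textstyle v\bigl(u(\sum_jd_jf_j)\bigr)\geq v(d_if_i)\geq v(\sum_jd_jf_j).
\]
This proves the claim. Also, $v(f)=\infty$ if and only if $v(f)\geq v(cf)$, where $c$ is any nonzero element of $\m$. So all types in the orbit induce the same relation $v(f)\geq v(g)$ on polynomials. In $\ACVF$ this relation determines the type, by quantifier elimination.

In the other cases, fix a separated basis of each $V$. It is separated for every type in the orbit. The residue field does not grow when we pass to the larger monster model. So if $i\neq j$ and $v(f_i)=v(cf_j)<\infty$, then $v(f_i-c'f_j)>v(f_i)$ for some $c'\in K$, contradicting separation. Thus the finite values $v(f_i)$ are distinct modulo $v(K^\times)$. It follows that if $f=\sum_jc_jf_j$ and $f(\alpha)\neq0$, then
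\[
f(\alpha)=c_if_i(\alpha)(1+\eta),
\]
where $c_if_i$ is the unique term of least value. Here $\eta$ is infinitesimal in the real case, and $v(\eta)$ exceeds every integer in the $p$-adic case. So the sign of $f(\alpha)$, or its class modulo each $P_n$, is determined by the corresponding data for the basis elements. By quantifier elimination (see \cite{PR} for the $p$-adic case), a type in the orbit is therefore determined by countably many choices from finite sets.
\end{proof}

\subsection{From modules to chains}

Call a chain \textbf{linear} if it consists of ellipsoids (in $\RCF$) or of $\cO$-submodules of some $K^n$ (in the valued cases). Write $\langle F\rangle$ for the $\cO$-module generated by $F$. Our aim is the following statement.

\begin{proposition}\label{prop:span}
Let $F\seq K^N$ be nonempty and type-definable over $A$. Then $\langle F\rangle$ is invariant over the set of codes of linear chains that lie in $\dcl(A)$.
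\end{proposition}

In the valued cases this rests on the structure of definable modules. For $\ACVF$ the next fact is in \cite[Section 2.2]{HHM}. In a finite extension of $\Q_p$ it holds for all submodules by \cite{Ka}, and it transfers to definable submodules in every model.

\begin{fact}\label{fact:mod}
In the valued cases, every definable $\cO$-submodule of $K^N$ has the form $I_1u_1+\dots+I_Nu_N$, where $u_i\in K^N$ and $I_i\in\{\m,\cO,K\}$. In particular, these modules form a $\emptyset$-definable family.
\end{fact}

\begin{proof}[Proof of Proposition \ref{prop:span} in the valued cases]
Among any $N+1$ vectors in $K^N$, one is an $\cO$-linear combination of the others. So $\langle S\rangle$ consists of the $\cO$-linear combinations of $N$ elements of $S$. Hence $\langle S\rangle$ is definable if $S$ is. Moreover, by saturation, $S\mapsto\langle S\rangle$ commutes with small directed intersections of nonempty type-definable sets.

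Let $f$ be an $A$-invariant predicate that vanishes on $F$, and put $Y_t=\langle\{f\leq t\}\rangle$ for $0<t<1$. If $r<s$, then some definable set lies between $\{f\leq r\}$ and $\{f\leq s\}$, and its span lies between $Y_r$ and $Y_s$. By Fact \ref{fact:mod} and Lemma \ref{lem:interp}, there is a linear chain with code in $\dcl(A)$ whose intersection is $\bigcap_tY_t=\langle\{f=0\}\rangle$. This module is invariant over the code. Intersecting over all $f$ gives $\langle F\rangle$, by Fact \ref{fact:basic}$(b)$.
\end{proof}

In $\RCF$ we use convex hulls instead. A convex body agrees with an ellipsoid only up to a constant factor, which is not precise enough for Lemma \ref{lem:interp}. The next lemma gets around this by treating separately the directions in which a family of convex sets grows by a finite factor. We use John's theorem \cite{John}: a symmetric convex body $P\seq\R^k$ contains a unique ellipsoid $E$ of maximal volume, and $P\seq\sqrt k\,E$.

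\begin{lemma}\label{lem:ell}
Let $T=\RCF$ and $n\geq1$. Let $(X_t)_{t\in J}$ be an increasing family of $A$-invariant symmetric convex subsets of $K^n$, where $J$ is an open real interval. Suppose that for all $r<s$ there are an ellipsoid $E\seq X_s$ and a positive integer $\gamma$ with $X_r\seq\gamma E$. Then there are $r_1<s_1$ in $J$ and a chain of ellipsoids, with code in $\dcl(A)$, whose members all lie between $X_{r_1}$ and $(12n+1)X_{s_1}$.
\end{lemma}
\begin{proof}
The sets of products $\cO X_t$ and $\m X_t$ are $\cO$-modules. For $r<s$, the quotient
\[
W(r,s)=\cO X_r/(\cO X_r\cap\m X_s)
\]
is a vector space over $\cO/\m=\R$. Its dimension is at most $n$, because a linear relation over $K$ can be scaled so that its largest coefficient is $1$. Choose $r_0<s_0$ for which the dimension $k$ is maximal. If $r_0\leq r<s\leq s_0$, then the natural injection $W(r_0,s_0)\to W(r,s_0)$ and the natural surjection $W(r,s)\to W(r,s_0)$ must both be bijections. Let $\Omega=\bigcup_{t<s_0}\cO X_t$, and let $\pi$ be the quotient map from $\Omega$ onto $W=\Omega/(\Omega\cap\m X_{s_0})$. Then $\dim W=k$, and for $r_0\leq r<s<s_0$ we have
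\begin{equation}\label{eq:pi}
\pi(\cO X_r)=W,\qquad \cO X_r\cap\ker\pi\seq\m X_s\seq\ker\pi.
\end{equation}

For $r_0\leq t<s_0$, the set $\pi(X_t)$ is symmetric and convex, and it spans $W$. It is bounded, since $X_t$ lies in an integer multiple of an ellipsoid whose semi-axes are in $\Omega$. So these sets define an uncountable monotone family of norms on $W$. The space of norms is separable, so we can choose $r_0\leq r_1<s_1<s_0$ with $\pi(X_{s_1})\seq2\pi(X_{r_1})$. Let $\|\cdot\|$ be the Euclidean norm on $W$ whose unit ball is $3n$ times the John ellipsoid of the closure of $\pi(X_{r_1})$. (If $k=0$, there is nothing to choose.) The group $\Aut(\M/A)$ acts $\R$-linearly on $W$ and preserves $\pi(X_{r_1})$, so it preserves this norm. Moreover,
\begin{equation}\label{eq:norm}
\pi(X_{s_1})\seq\{w:\|w\|<1\},\qquad\{w:\|w\|\leq2\}\seq12n\,\pi(X_{r_1}).
\end{equation}

Fix an increasing bijection $\lambda\colon(r_1,s_1)\to(1,2)$, and define
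\[
Y_t=\{x\in\cO X_t:\|\pi x\|<\lambda(t)\}\qquad(r_1<t<s_1).
\]
This is an increasing family of $A$-invariant sets, and $X_{r_1}\seq Y_t$ by \eqref{eq:norm}. If $x\in Y_t$, then $\pi x=12n\,\pi y$ for some $y\in X_{r_1}$. By \eqref{eq:pi} we have $x-12ny\in\m X_{s_1}\seq X_{s_1}$. So $Y_t\seq(12n+1)X_{s_1}$. By Lemma \ref{lem:interp}, it now suffices to find an ellipsoid between $Y_r$ and $Y_s$ whenever $r<s$.

Choose $r<r'<s'<s$, and ellipsoids $E'$ and $E''$ such that
\[
\cO X_r\seq\cO E'\seq\cO X_{r'},\qquad\cO X_{s'}\seq\cO E''\seq\cO X_s.
\]
Diagonalizing the two quadratic forms simultaneously, we obtain a basis $u_1,\dots,u_n$ of $K^n$ and elements $c_i>0$ with $\cO E'=\bigoplus_i\cO u_i$ and $\cO E''=\bigoplus_i\cO c_iu_i$. Let $I=\{i:c_i\in\cO\}$. If $i\notin I$, then $u_i$ and $\sqrt{c_i}\,u_i$ lie in $\m X_s\seq\ker\pi$. So the vectors $\pi u_i$ with $i\in I$ span $W$. They are also independent. Indeed, suppose $\sum_{i\in I}x_iu_i\in\ker\pi$ with $x_i\in\cO$. By \eqref{eq:pi} this vector lies in $\m X_{s'}\seq\bigoplus_i\m c_iu_i$, so every $x_i$ is in $\m$. After changing $(u_i)_{i\in I}$ by a matrix in $\mathrm{GL}_k(\cO)$, we may therefore assume that $(\pi u_i)_{i\in I}$ is an orthonormal basis of $W$. We still have $\cO E'=\bigoplus_i\cO u_i$.

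Choose a rational $\mu$ with $\lambda(r)<\mu<\lambda(s)$, and let
\[
E=\Bigl\{\sum_ix_iu_i:\ \sum_{i\in I}\frac{x_i^2}{\mu^2}+\sum_{i\notin I}\frac{x_i^2}{c_i}\leq1\Bigr\}.
\]
If $x\in Y_r$, then all of its coordinates are in $\cO$. The first sum then has standard part less than $1$, and the second is infinitesimal, so $x\in E$. If $x\in E$, then $|x_i|\leq\mu$ for $i\in I$ and $|x_i|\leq\sqrt{c_i}$ for $i\notin I$. Hence $x\in\cO X_s$ and $\|\pi x\|\leq\mu$, so $x\in Y_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:span} in $\RCF$]
Let $C$ be the set of codes of linear chains in $\dcl(A)$, and let $K_0=K\cap\dcl(A)$. Then $K_0\seq\dcl(C)$, as one sees from constant chains of intervals $[-a,a]$. Write $\sco(S)$ for the symmetric convex hull of $S$. By Carath\'eodory's theorem, $\sco(S)$ consists of the sums $\sum_{i=0}^N\lambda_is_i$ with $s_i\in S$ and $\sum_i|\lambda_i|\leq1$. So $\sco$ preserves definability, and commutes with small directed intersections of type-definable sets.

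Fix an $A$-invariant predicate $f$ that vanishes on $F$, and a real $\varepsilon>0$. We will find a $C$-invariant set $Y$ such that
\begin{equation}\label{eq:Y}
\sco(F)\seq Y\seq(24N+2)\sco(\{f\leq\varepsilon\}).
\end{equation}
This suffices. Indeed, the intersection of these sets $Y$, over all $f$ and $\varepsilon$, is $C$-invariant and lies between $\sco(F)$ and $(24N+2)\sco(F)$. So it generates $\langle F\rangle$.

Put $X_t=\sco(\{f\leq t\})$. The $K$-linear span of $X_t$ and the largest subspace contained in $X_t$ both increase with $t$. So they have constant values $S$ and $L$ on some open interval $J\seq(0,\varepsilon)$. These subspaces are $A$-invariant, so their reduced echelon bases have entries in $K_0$. If $S=L$, take $Y=S$.

Otherwise, choose a linear surjection $\rho\colon S\to K^n$ with kernel $L$, defined over $K_0$. For $t\in J$ we have $\rho^{-1}(\rho X_t)=X_t+L\seq2X_t$. So $\rho X_t$ spans $K^n$ and contains no nonzero subspace. If $r<s$ are in $J$, then there is a definable symmetric convex set $D$ between $\rho X_r$ and $\rho X_s$. Over $\R$, a symmetric convex set that spans and contains no nonzero subspace is a bounded neighborhood of $0$. By John's theorem and transfer, there is therefore an ellipsoid $E$ with $E\seq D\seq2nE$. Thus Lemma \ref{lem:ell} applies to $(\rho X_t)_{t\in J}$. Let $Y$ be the preimage under $\rho$ of the union of the resulting chain. Then $Y$ is $C$-invariant and satisfies \eqref{eq:Y}.
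\end{proof}

\section{Applications to hyperimaginaries}\label{sec:apps}

\subsection{The classification}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $e$ is the class of a countable tuple $a$ of field elements. Let $A=\fin(e)$. In $\RCF$ this is $\dcl(e)$, by Proposition \ref{prop:inv}$(a)$. The same proposition provides, in all cases, a global $A$-invariant extension $p$ of $\tp(a/e)$. Let $C_0$ be the set of codes of linear chains that lie in $A$.

We claim that each $H_V(p)$ is $C_0$-invariant. This module is $A$-invariant, so it is the union of the modules $\langle F\rangle$, where $F$ ranges over the orbits over $A$ that it contains. Each $F$ is type-definable over $A$. In $\RCF$, Proposition \ref{prop:span} shows at once that $\langle F\rangle$ is $C_0$-invariant. In the valued cases, write $F$ as the directed intersection of the orbits $F_i$ of one of its points over the finite sets $A_i\seq A$. Each $\langle F_i\rangle$ is $C_0$-invariant by Proposition \ref{prop:span}, since $\dcl(A_i)\seq A$. Hence so is $\langle F\rangle=\bigcap_i\langle F_i\rangle$. This proves the claim.

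For any automorphism $\sigma$, the type $\sigma p$ concentrates on the class $\sigma e$, and so determines it. By the claim and Proposition \ref{prop:H}, we conclude that $e\in\bdd(C_0)$, and that $e\in\dcl(C_0)$ in $\ACVF$. This proves $(b)$. In $\RCF$ we have $\bdd(C_0)=\dcl(C_0)$ and $C_0\seq\dcl(e)$, which proves $(a)$.

It remains to prove the first assertion in the valued cases. Let $C\supseteq C_0$ be the set of all codes of chains in $\fin(e)$. Lemma \ref{lem:cover} gives $\fin(C)\seq\dcl(C)$. So, by Proposition \ref{prop:inv}$(b)$,
\[
e\in\bdd(C)=\dcl(\fin(C))=\dcl(C).
\]
Apply Lemma \ref{lem:finset} over $e$ to every finite tuple from $C$, and let $C'\seq\dcl(e)$ be the union of the resulting sets of codes. Suppose $\sigma$ fixes $C'$. Then $\sigma c\equiv_ec$ for every finite tuple $c$ from $C$. By Fact \ref{fact:basic}$(a)$, some $\tau\in\Aut(\M/e)$ agrees with $\sigma$ on $C$. Hence $\sigma e=\tau e=e$, and so $e$ is interdefinable with $C'$.
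\end{proof}

\subsection{Unbounded dimension}

We next show that Theorem \ref{thm:main}$(a)$ needs ellipsoids of arbitrarily large dimension, even for hyperimaginaries represented by finite tuples. In fact, no other kind of subset of a fixed $K^N$ would do.

\begin{lemma}\label{lem:circle}
If $T$ is o-minimal, then there is no continuous injection from a circle into $S_1(B)$.
\end{lemma}
\begin{proof}
Let $X\seq\M$ be an orbit over $B$, and let $M$ be a small model over which $X$ is defined. The types over $M$ that concentrate on $X$ form a closed subset of the linearly ordered space $S_1(M)$, so there is a least one. Its realizations form a convex initial segment of $X$. Thus $X$ has a leftmost convex component. This component is $B$-invariant, so it equals $X$.

Hence all orbits are convex, and $S_1(B)$ inherits a linear order. Closed rays are closed sets, since the upward and downward closures of a type-definable set are type-definable. A subset with at least three points is therefore disconnected by the removal of a suitable point. A continuous injective image of a circle is not.
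\end{proof}

\begin{theorem}\label{thm:sharp}
Let $T=\RCF$ and $N\geq1$. There are a hyperimaginary $e$, represented by a finite tuple, and an automorphism of $\M$ that moves $e$ but preserves every $e$-invariant subset of $K^N$. In particular, $e$ is not interdefinable with any set of codes of chains, or of predicates, on $K^N$.
\end{theorem}
\begin{proof}
Fix a copy of $\R$ in $K$. Let $G$ be the group of upper unitriangular matrices of size $2^N+1$, so that the $N$th derived subgroup $G^{(N)}$ is nontrivial. Let $G(\m)$ be the kernel of the standard part map $G(\cO)\to G(\R)$. It is type-definable over $\emptyset$.

List the entries above the diagonal column by column. Choose $g\in G(K)$ whose entries are positive infinite, with each one exceeding all powers of the earlier ones. These conditions determine a complete type over $\R$. If $h\in G(\cO)$, then $(gh)_{ij}-g_{ij}$ is an $\cO$-linear combination of $1$ and earlier entries of $g$. Hence $gh\equiv_\R g$. Put $e=gG(\m)$ and $B=\R\cup\{e\}$.

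For $h\in G(\R)$, choose $\sigma_h\in\Aut(\M/\R)$ with $\sigma_hg=gh$. Since $h$ normalizes $G(\m)$, the class $\sigma_he=eh$ is interdefinable with $e$ over $\R$. So $\sigma_h$ permutes $S_k(B)$ in a way that depends only on $h$. This defines an action of $G(\R)$ on each $S_k(B)$.

We check that the orbit maps are continuous. Fix $a\in K^k$ and a set $Z\seq K^k$ that is type-definable over $B$, say by a partial type $\Phi(x,g)$ with further parameters from $\R$. Then $\sigma_ha\in Z$ if and only if $\Phi(a,gh^{-1})$ holds. Since $Z$ is $B$-invariant, the truth of $\Phi(a,gh^{-1})$ for $h\in G(\cO)$ depends only on the standard part of $h$. So $\{h\in G(\R):\sigma_ha\in Z\}$ is the set of standard parts of the finite points of a type-definable set. By saturation it is closed, as required.

We now show by induction that $G^{(k)}(\R)$ acts trivially on $S_k(B)$. The case $k=0$ is trivial. Suppose that $H=G^{(k-1)}(\R)$ acts trivially on $S_{k-1}(B)$, and let $q\in S_k(B)$. The $H$-orbit of $q$ lies in one fiber of $S_k(B)\to S_{k-1}(B)$, and this fiber is homeomorphic to $S_1(Bb)$ for some $b\in K^{k-1}$. The stabilizer $H_q$ is closed, and the manifold $H/H_q$ injects continuously into the fiber. By Lemma \ref{lem:circle} it has dimension at most $1$. In a nilpotent Lie algebra, a subalgebra of codimension at most $1$ is an ideal, and so contains the derived algebra. Therefore $H_q$ contains the connected group $G^{(k)}(\R)$.

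Finally, take $h\neq1$ in $G^{(N)}(\R)$. Then $\sigma_he\neq e$. But $\sigma_h$ preserves every $B$-invariant subset of $K^N$, and every $e$-invariant set is $B$-invariant.
\end{proof}

\subsection{Independence}

We end by returning to $\indb$ and $\indd$. Recall that $A\indd_CB$ means that for every $C$-indiscernible sequence $(B_i)_{i<\omega}$ with $B_0=B$, there is some $A^*$ with $A^*B_i\equiv_CAB$ for all $i$. By Theorem \ref{thm:main}, every hyperimaginary is interbounded with a set of codes of linear chains. This immediately gives a concrete description of $\indb$.

\begin{corollary}
Let $T$ be as in Theorem \ref{thm:main}. Then $A\indb_CB$ if and only if every code of a linear chain that lies in $\bdd(AC)\cap\bdd(BC)$ lies in $\bdd(C)$.
\end{corollary}

Since $\indd$ implies $\indb$ \cite{CH}, the last result strengthens the full existence theorem of Conant and Hanson for the theories considered here.

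\begin{corollary}
Suppose that $T$ is o-minimal or is one of the valued cases. For any small sets $A,B,C$ of hyperimaginaries, there is some $A'\equiv_CA$ such that $A'\indd_CB$.
\end{corollary}
\begin{proof}
Let $a,b,c$ be real tuples representing $A,B,C$. By Proposition \ref{prop:inv}, $\tp(a/C)$ has a global $\bdd(C)$-invariant extension $p$. Let $a'$ realize $p|bc$, and let $A'$ be the corresponding conjugate of $A$. The terms of a $C$-indiscernible sequence $(B_i)$ have the same type over $\bdd(C)$. So if $B_0=B$, we can choose $\sigma_i\in\Aut(\M/\bdd(C))$ with $\sigma_iB=B_i$. Let $a^*$ realize the restriction of $p$ to the union of the tuples $\sigma_i(bc)$. Then $a^*\sigma_i(bc)\equiv a'bc$ for all $i$. Hence the corresponding set $A^*$ satisfies $A^*B_i\equiv_CA'B$.
\end{proof}

\end{document}
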